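# Optimal correlation bounds, uniformly in time, for the stirring process with births and deaths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact order of the $v$-functions of every degree $n$ for the symmetric exclusion process on $\{-N,\dots,N\}$ with current reservoirs acting on $K$ sites. The order is $N^{-\lceil n/K\rceil}$ times an explicit power of $\log N$. The upper bound holds uniformly in time and in the stationary state, and we prove a matching lower bound. We also bound two-time correlations of all degrees and deduce that the stationary density fluctuations are Gaussian.

## 1. Introduction

### The model

Fix $K\ge2$ and $j>0$. Put $\epsilon=1/N$, $L=\log N$ and $\Lambda=\{-N,\dots,N\}$. Let $I_+$ and $I_-$ be the last and the first $K$ sites of $\Lambda$. For $\xi\in[0,1]^\Lambda$ set
$$D_+\xi(x)=(1-\xi(x))\prod_{y>x}\xi(y),\qquad D_-\xi(x)=\xi(x)\prod_{y<x}(1-\xi(y)).$$
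The process $\eta_t\in\{0,1\}^\Lambda$, introduced in [3], exchanges neighbouring occupation variables at rate $1/2$. It flips the variable at $x\in I_\pm$ at rate $\frac{\epsilon j}2D_\pm\eta(x)$. We use **microscopic time**: time $t$ in [1, 4] is our time $N^2t$.

Let $\mathcal S_t$ be the flow on $[0,1]^\Lambda$ of
$$\partial_t\rho=\tfrac12\Delta\rho+\tfrac{\epsilon j}2\big(1_{I_+}D_+\rho-1_{I_-}D_-\rho\big),\tag{1}$$
where $\Delta$ is the reflecting discrete Laplacian. For a product initial law put $\rho_0=E\eta_0$, $\rho_t=\mathcal S_t\rho_0$ and
$$u_t(X)=\prod_{x\in X}(\eta_t(x)-\rho_t(x)),\qquad v(X,t)=E\,u_t(X).$$
Write $v_n(t)$ for the restriction of $v(\cdot,t)$ to sets of size $n$, and $\nabla\rho(x)=\rho(x+1)-\rho(x)$. The initial data are *Lipschitz* if $\|\nabla\rho_0\|_\infty\le A\epsilon$ for a fixed $A$.

Constants $c,C>0$ may depend on $K,j,A$ and the degrees involved, but never on $N$ or on time. We take $N$ large in terms of the same parameters.

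### Previous results

De Masi, Presutti, Tsagkarogiannis and Vares [4, Theorem 2.1] proved, for every product initial law, that
$$\|v_n(t)\|_\infty\le C(t\wedge N^{2-\beta})^{-c^*n}\qquad (t\le cN^2\log N).$$
Here $\beta>0$ and $c^*<1/(4(K+2))$.

Birmpa, Gonçalves and Tsagkarogiannis [1, Theorem 3.4] improved this in low degree. For smooth data, $t\le TN^2$ and small $\zeta>0$, their bounds are
$$\epsilon^{1-2\zeta}\quad(n=1,2),\qquad \epsilon\quad(3\le n\le K),\qquad \epsilon^{1+\zeta}\quad(n>K).$$
At macroscopic time separation, their two-time bounds [1, Theorem 3.8] are $\epsilon$ in total degree $2$ or $3$, and $\epsilon^{1+\zeta}$ in higher degree. They use these bounds in [2] to obtain the fluctuations from smooth product data, and leave the stationary fluctuations open. The stationary profile was identified in [5].

Without reservoirs, the known bounds for smooth data are $N^{-n/2}$ for even $n$ and $N^{-(n+1)/2}\log N$ for odd $n$; see [6, 7].

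### New results

Put $\theta_0=1$ and
$$\theta_n=\max\Big\{\epsilon^{\,b}L^{\#\{i:\,d_i\le2\}}:\ n=d_1+\dots+d_b,\ 1\le d_i\le K\Big\}.$$
Then $\theta_{n+1}\le\theta_n$ and $\theta_m\theta_n\le\theta_{m+n}$. With $\nu(n)=\lceil n/K\rceil$, we have for large $N$
$$\theta_n=\frac{(\log N)^{\ell(n)}}{N^{\nu(n)}},\qquad 
\ell(n)=\begin{cases}\nu(n),&K=2,\\ \min\{\nu(n),\,3\nu(n)-n\},&K=3,\\ 1_{\{n\equiv1\text{ or }2\ (\mathrm{mod}\ K)\}},&K\ge4.\end{cases}$$
For $a\in[0,\infty]$ put
$$k(a)=(1+a\wedge N^2)^{-1/2},\qquad \gamma(a)=k(a)\log(e/k(a)).$$

**Theorem 1 (upper bounds).** Let $n\ge1$.

(a) For Lipschitz data and all $t\ge0$,
$$\|v_n(t)\|_\infty\le C\theta_n,\qquad N^{-n}\sum_{|X|=n}|v(X,t)|\le CN^{-n/2}.$$

(b) For every product initial law, including point masses, $\|v_n(t)\|_\infty\le C\gamma(t)^{\nu(n)}$ for all $t\ge0$. For each $\delta>0$, also $\|v_n(t)\|_\infty\le C_\delta\theta_n$ for all $t\ge\delta N^2$.

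(c) Equation (1) has a unique stationary solution $\rho^*$. The bounds in (a) hold for the stationary law, centred at $\rho^*$.

**Theorem 2 (optimality).** For every $n\ge1$ there are $\alpha\in(0,1)$ and $\delta_0>0$ such that, for the Bernoulli($\alpha$) initial law and every $\delta\in(0,\delta_0]$,
$$\liminf_{N\to\infty}\theta_n^{-1}\|v_n(\delta N^2)\|_\infty>0.$$

So neither the power of $N$ nor the power of $\log N$ in $\theta_n$ can be improved, for any $n$ or $K$.

**Theorem 3 (two times).** For Lipschitz data, or in the stationary state, for all $0\le s\le t$, $|Y|=m$ and $|X|=n$,
$$|E[u_s(Y)u_t(X)]|\le C\sum_{l=0}^{m\wedge n}k(t-s)^l\,\theta_{m-l}\,\theta_{n-l}.$$

At macroscopic separation this is $O(\epsilon^2L^2)$ as soon as $m,n\ge1$ and $m+n\ge3$. The exponent of $\epsilon$ is then at least $(m+n)/K$.

To state the last result, let $a_0\in(0,\frac12)$ solve $a_0=j(1-(\frac12+a_0)^K)$. Put $\bar\rho(r)=\frac12+a_0r$ and $a_1=jK(\frac12+a_0)^{K-1}$. Let $(e_i)$ be an orthonormal basis of $L^2[-1,1]$ with $\frac12e_i''=-\lambda_ie_i$ and $e_i'(\pm1)=\mp a_1e_i(\pm1)$. All $\lambda_i$ are positive.

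**Theorem 4 (stationary fluctuations).** In the stationary state, the field
$$\mathcal Y^N_t(F)=\sqrt\epsilon\sum_xF(\epsilon x)\big(\eta_{N^2t}(x)-\bar\rho(\epsilon x)\big),\qquad F\in C[-1,1],$$
converges in finite-dimensional distributions to a centred stationary Gaussian field $\mathcal Y$, linear and $L^2$-continuous in $F$. For $t\ge0$,
$$E[\mathcal Y_t(e_i)\mathcal Y_0(e_l)]=\frac{e^{-\lambda_it}q_{il}}{\lambda_i+\lambda_l},\qquad 
q_{il}=\int_{-1}^1\bar\rho(1-\bar\rho)e_i'e_l'+\frac{a_0}2\sum_\pm e_i(\pm1)e_l(\pm1).$$

**Method.** In the hierarchy for $v$, a group of $d\in[2,K]$ points can disappear at a reservoir at cost $\epsilon\int_0^{N^2}(1+s)^{-d/2}ds$. This is the source of $\theta_n$. To capture it we use norms in which each point is averaged on its own scale. A bootstrap then closes the hierarchy.

The hierarchy and the coupling in Lemma 5 come from [4, 6]. Related kernel bounds on $\mathbb Z^d$ are in [7]. We do not use the correlation estimates of [1] or [4].

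## 2. Kernels and norms

Since $1/k$ is subadditive,
$$k(a)k(b)\le k(a+b)\,[k(a)+k(b)].\tag2$$
If $I$ is an interval of length at most $\delta N^2$, with $\delta\le1$, then for any $s_0$
$$\epsilon\int_Ik(|s-s_0|)\,ds\le C\sqrt\delta,\qquad \epsilon\int_Ik(|s-s_0|)^d\,ds\le C\theta_d\quad(2\le d\le K).\tag3$$
On $\mathbb Z$ let $\phi_a(x)=k(a)/(1+k(a)^2x^2)$. Then $\phi_a\le k(a)$ and $\sum_x\phi_a(x)\le C$. Comparison with Cauchy densities gives $\phi_a*\phi_b\le C\phi_{a+b}$.

Let $P_t(\mathbf x,\mathbf y)$ be the kernel of $n$ labelled stirring particles in $\Lambda$, with generator $\mathcal L_0$. The kernel is symmetric. We identify functions of $n$-sets with symmetric functions of $n$ distinct sites. Write $\mathbf x\sim\mathbf x'$ if $\mathbf x'$ arises by moving one particle to an adjacent empty site.

**Lemma 5.** Let $\Phi_t(\mathbf x)=\prod_i\phi_t(x_i)$. For $\mathbf x\sim\mathbf x'$,
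$$P_t(\mathbf x,\mathbf y)\le C\Phi_t(\mathbf x-\mathbf y),\qquad |P_t(\mathbf x,\mathbf y)-P_t(\mathbf x',\mathbf y)|\le Ck(t)\Phi_t(\mathbf x-\mathbf y).$$
Also $P_t(\mathbf x,\mathbf x)\ge ck(t)^n$.

*Proof.* Each particle is a reflected random walk. Its kernel is at most $Ck(t)$, and its displacement has $q$-th moment at most $C_qk(t)^{-q}$. Liggett's inequality [8, Proposition VIII.1.7] gives $P(Y\subset X_t)\le\prod_{y\in Y}P(y\in X_t)$ for the occupied set $X_t$. Hence $P_t\le Ck(t)^n$.

In $P_t(\mathbf x,\mathbf y)=\sum_{\mathbf z}P_{t/2}(\mathbf x,\mathbf z)P_{t/2}(\mathbf y,\mathbf z)$, every $\mathbf z$ is at distance at least $|\mathbf x-\mathbf y|/2$ from $\mathbf x$ or from $\mathbf y$. Therefore
$$P_t(\mathbf x,\mathbf y)\le Ck(t)^n(1+k(t)|\mathbf x-\mathbf y|)^{-2n},$$
which gives the first bound. Half the mass of $P_{t/2}(\mathbf x,\cdot)$ lies on $Ck(t)^{-n}$ points, so Cauchy–Schwarz gives the last bound.

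For the gradient, realize stirring by marks of rate one on each bond, each performing an exchange with probability $1/2$. Run the $n+1$ particles $\mathbf z_t$ started from the sites of $\mathbf x$ and $\mathbf x'$. They contain both processes $\mathbf x_t$ and $\mathbf x'_t$. Let $T_*$ be the first time a mark joins the two particles that distinguish them. Switching the type of that mark interchanges $\mathbf x_t$ and $\mathbf x_t'$ afterwards. Thus
$$P_{2t}(\mathbf x,\mathbf y)-P_{2t}(\mathbf x',\mathbf y)=E\big[1_{T_*>t}\,(P_t(\mathbf x_t,\mathbf y)-P_t(\mathbf x'_t,\mathbf y))\big].$$
Both kernels on the right are at most $C(1+k(t)|\mathbf z_t-\mathbf z_0|)^{q}\,\Phi_{2t}(\mathbf x-\mathbf y)$, with $q=2n$. It remains to show
$$E\big[1_{T_*>t}(1+k(t)|\mathbf z_t-\mathbf z_0|)^q\big]\le Ck(t).$$

Count $T_*$ as a jump of the gap between the two particles from $1$ to $0$. The gap decreases at rate $1$ and increases at rate at most $1$. Hence $P(T_*>t)\le C(1+t)^{-1/2}$. This settles the cases $t\le1$ and $t\ge N^2$.

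For $1\le s\le t\le N^2$, the Markov property gives $E[1_{T_*>s/2}|\mathbf z_s-\mathbf z_{s/2}|^q]\le Cs^{(q-1)/2}$. Sum over $s=t,t/2,t/4,\dots$ by Minkowski's inequality. This gives $E[1_{T_*>t}|\mathbf z_t-\mathbf z_0|^q]\le Ct^{(q-1)/2}$, as required. ∎

In particular, for one particle and $N^{-2}\le\delta\le1$,
$$\epsilon\int_0^{\delta N^2}P_s(N,N)\,ds\asymp\sqrt\delta,\qquad \epsilon\int_0^{\delta N^2}P_s(N,I_-)\,ds\le C\delta^{3/2}.\tag4$$

For $a\in[0,\infty]^n$ define the norm
$$[h]_a=\sup_{\mathbf x\in\mathbb Z^n}\sum_{\mathbf y}\prod_i\phi_{a_i}(x_i-y_i)\,|h(\mathbf y)|.$$
Write $\mathbf 0$ and $\boldsymbol\infty$ for the constant lists. Then $\|h\|_\infty\le[h]_{\mathbf 0}$, $[h]_a\le C\|h\|_\infty$ and $[h]_{\boldsymbol\infty}\asymp\epsilon^n\|h\|_1$. Put $|\nabla h|(\mathbf x)=\max_{\mathbf x'\sim\mathbf x}|h(\mathbf x)-h(\mathbf x')|$. Lemma 5 gives
$$[P_th]_a\le C[h]_{a+t},\qquad \big[|\nabla P_th|\big]_a\le Ck(t)[h]_{a+t}.\tag5$$

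For a list $a$, let $a^J$ be the list with the entries indexed by $J$ deleted. The notation $(a^J,s^q)$ means that $q$ copies of $s$ are appended.

## 3. The profile and the hierarchy

**Lemma 6.** Every solution of (1) satisfies $\|\nabla\rho_t\|_\infty\le Ck(t)$. For Lipschitz data, $\|\nabla\rho_t\|_\infty\le C\epsilon$. For $t\ge N^2$, every solution satisfies $\rho_t\ge c$ on $I_+$ and $1-\rho_t\ge c$ on $I_-$.

*Proof.* The gradient solves the heat equation with zero boundary values at $-N-1$ and $N$. Its source is $O(\epsilon)$ and is supported within distance $K+1$ of these points. There the Dirichlet Green function is at most $C$. Hence $\nabla\rho_t=\nabla P_t\rho_0+O(\epsilon)$ for all $t$. Both gradient bounds follow, by (5) and the maximum principle.

Next, $y=1-\rho$ satisfies
$$\partial_ty\le\tfrac12\Delta y-\tfrac{\epsilon j}2 1_{\{N\}}y+\tfrac{\epsilon j}21_{I_-}.$$
Let $V$ be $\epsilon j/2$ times the time spent at $N$, up to time $\delta N^2$, by a walk started at $N$. By (4), $EV\ge c\sqrt\delta$ and $EV^2\le C\delta$. For $t\ge\delta N^2$, the Feynman–Kac formula gives
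$$y_t(N)\le Ee^{-V}+C\delta^{3/2}\le1-c\sqrt\delta+C\delta.$$
Fix $\delta$ small. The gradient bound extends the estimate to $I_+$. The symmetry $\rho(x)\mapsto1-\rho(-x)$ handles $I_-$. ∎

For $Z\subset I_\pm$, define coefficients by the multilinear expansion
$$\pm\frac j2\sum_{x\in Z}[D_\pm\eta(x)-D_\pm\rho(x)]\,u(Z\setminus x)=\sum_{Z'\subset I_\pm}b_\pm(Z,Z')\,u(Z').\tag6$$
They are polynomials in $\rho|_{I_\pm}$ that do not depend on $N$. We have $b_\pm(\emptyset,\cdot)=0$, $b_\pm(\{x\},\emptyset)=0$ and
$$b_\pm(\{x\},\{z\})=\pm\frac j2\,\frac{\partial D_\pm\rho(x)}{\partial\rho(z)}.$$

Fix $t_0\ge0$ and a random variable $H$, with $|H|\le1$, determined by the process up to time $t_0$. Put
$$w(X,t)=E[H\,u_{t_0+t}(X)].$$
Kolmogorov's equation gives the hierarchy of [4]:
$$\partial_tw=\mathcal L_0w+\mathcal Aw+\epsilon\mathcal Bw,$$
where, with $\rho=\rho_{t_0+t}$,
$$\mathcal Aw(X)=\sum_{\{x,x+1\}\subset X}\Big(\nabla\rho(x)\big[w(X\setminus\{x+1\})-w(X\setminus\{x\})\big]-\tfrac12(\nabla\rho(x))^2\,w(X\setminus\{x,x+1\})\Big),$$
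$$\mathcal Bw(X)=\sum_\pm\sum_{Z'\subset I_\pm}b_\pm(X\cap I_\pm,Z')\,w\big((X\setminus I_\pm)\cup Z'\big).$$

The part of $\mathcal Bw$ with $|X\cap I_\pm|=p$ and $|Z'|=q$ has $[\cdot]_a$-norm at most
$$C\sum_{|J|=p}\ \prod_{i\in J}k(a_i)\ [w_{n-p+q}]_{(a^J,0^q)}.\tag7$$
Indeed, the coordinates in $J$ take boundedly many values, and a site of $Z'$ can be pinned using $\phi_0(0)=1$.

Let $\mathcal M$ be the part of $\mathcal B$ with $p=q=1$. Put $f=\mathcal Aw+\epsilon(\mathcal B-\mathcal M)w$. Then
$$\partial_tw_n=(\mathcal L_0+\epsilon\mathcal M)w_n+f_n.$$

## 4. Weighted estimates

A *weight* is a function $U(\tau;t)\ge0$ of $t\ge0$ and a list $\tau\in[t,\infty]^n$, $n\ge0$, symmetric in the entries of $\tau$. Put $t_-=(t-N^2)_+$ and
$$\mathcal I^\delta_{J,q}U(\tau;t)=\epsilon\int_{(t-\delta N^2)_+}^t\ \prod_{i\in J}k(\tau_i-s)\ U(\tau^J,s^q;s)\,ds.$$
Call $U$ *regular* if it is nonincreasing in each $\tau_i$, nondecreasing in $t$, and
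$$\mathcal I^\delta_{\{i\},1}U\le C\sqrt\delta\,U\qquad(0<\delta\le1).$$
Sums of regular weights are regular. By (2) and (3), constants and $\prod_ik(\tau_i)$ are regular.

**Lemma 7.** Let $U>0$ be regular. Let $h$, of degree $n$, solve $\partial_th=(\mathcal L_0+\epsilon\mathcal M)h+F$ on an interval $[s_0,s_1]$ of length at most $N^2$. Suppose that, on this interval,
$$[h(s_0)]_{\tau-s_0}+\int_{s_0}^t[F(s)]_{\tau-s}\,ds\le U(\tau;t).$$
Then $[h(t)]_{\tau-t}\le CU(\tau;t)$ there.

*Proof.* Let $\mu(t)$ be the supremum of $[h(s)]_{\tau-s}/U(\tau;s)$ over $s\in[s_0,t]$ and all $\tau$. It is finite because $U\ge U(\boldsymbol\infty;0)>0$. Put $\mu=0$ before $s_0$. Duhamel's formula, (5) and (7) give
$$\mu(t)\le C+C\sqrt\delta\,\mu(t)+C\mu(t-\delta N^2).$$
Fix $\delta$ small and iterate $\lceil1/\delta\rceil+1$ times. ∎

Let $Q_{s,t}$ be the propagator of $\mathcal L_0+\epsilon\mathcal M$ in degree $n\ge1$, along any solution of (1).

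**Lemma 8.** For $t-s\ge N^2$,
$$|Q_{s,t}(X,Y)|\le C\epsilon^ne^{-c\epsilon^2(t-s)}.$$
Moreover, for all $t\ge0$ and $\xi,\xi'\in[0,1]^\Lambda$,
$$\|\mathcal S_t\xi-\mathcal S_t\xi'\|_\infty\le Ce^{-c\epsilon^2t}\|\xi-\xi'\|_\infty.\tag8$$

*Proof.* Apply Lemma 7 with time origin $s$ and the weights $1$ and $\prod_ik(\tau_i)$. It shows that $Q_{s,t}$ is bounded on $\ell^\infty$ for $t-s\le N^2$, and that $|Q_{s,s+N^2}(X,Y)|\le C\epsilon^n$. This proves the first claim for $t-s\le2N^2$.

We next prove $\ell^2$ decay after time $N^2$. The sum $\sum_{x\in I_+}D_+\rho(x)$ telescopes to $1-\prod_{I_+}\rho$. So Lemma 6 gives $\sum_{x,z}b_+(\{x\},\{z\})\le-c$. By Young's inequality, every $g:I_+\to\mathbb R$ satisfies
$$\sum_{x,z}b_+(\{x\},\{z\})g(x)g(z)\le-c\,g(N)^2+C\sum_{x,x+1\in I_+}(\nabla g(x))^2.$$
The same holds at $I_-$. Apply this to $g(x)=h(Y\cup x)$ and sum over $Y$ disjoint from the window. With $\mathcal E(h)=-\langle h,\mathcal L_0h\rangle$, we get
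$$\langle h,(\mathcal L_0+\epsilon\mathcal M)h\rangle\le-(1-C\epsilon)\mathcal E(h)-c\epsilon\sum_{X\cap I_+=\{N\}}h(X)^2.$$
Moving the rightmost particle to $N$ and using Cauchy–Schwarz gives
$$\|h\|_2^2\le CN^2\mathcal E(h)+CN\sum_{X\ni N}h(X)^2.$$
Each $X\ni N$ is boundedly many moves away from a set meeting $I_+$ only at $N$. So the last sum may be restricted to such sets, after enlarging $C$. Therefore
$$\langle h,(\mathcal L_0+\epsilon\mathcal M)h\rangle\le-c\epsilon^2\|h\|_2^2.$$

Use this on $[s+N^2,t-N^2]$. On the first and last intervals of length $N^2$, use the $\ell^1\to\ell^2$ and $\ell^2\to\ell^\infty$ bounds $C\epsilon^{n/2}$. This proves the first claim.

In degree one, $Q_{0,t}$ is the derivative of $\mathcal S_t$. Integrating it along the segment from $\xi$ to $\xi'$ gives (8). ∎

We now control $w$ through the weight $G$ defined by $G(\emptyset;t)=|EH|$ and
$$G(\tau;t)=[w_n(t_-)]_{\tau-t_-}+\int_{t_-}^t\Big(\epsilon[\mathcal Mw_n(s)]_{\tau-s}+[f_n(s)]_{\tau-s}\Big)ds.$$
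By Duhamel's formula and (5),
$$[w_n(s)]_{\tau-s}\le CG(\tau;t)\qquad(t_-\le s\le t).\tag9$$
Set $\Gamma\equiv\epsilon$ when working with Lipschitz data, and $\Gamma=\gamma$ for general data. Define
$$\mathcal TU(\tau;t)=\sum_{1\le|J|\le2}\Gamma\big(\max_{i\in J}\tau_i\big)\,U(\tau^J;t)+\sum_{J,q}\mathcal I^1_{J,q}U(\tau;t).$$
The second sum runs over $1\le|J|\le K$ and $0\le q\le K$ with $\max(|J|,q)\ge2$.

**Lemma 9.** Let $n\ge1$.

(a) We have $\int_{t_-}^t[f_n(s)]_{\tau-s}\,ds\le C\,\mathcal TG(\tau;t)$. The contribution of $\mathcal Aw$ is bounded by the first sum in $\mathcal T$.

(b) Let $U>0$ be regular and $T\le\infty$. Suppose that $[w_n(0)]_\tau\le U(\tau;0)$, and that $\mathcal TG\le U$ in degree $n$ for $t\le T$. Then $G\le CU$ in degree $n$ for $t\le T$.

*Proof.* (a) The boundary terms are covered by (7) and (9).

Let $r(s)=\epsilon$ for Lipschitz data and $r(s)=k(s)$ in general. Use Lemma 6, and note that in $\mathcal Aw$ one point is pinned next to another. This gives
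$$[\mathcal Aw(s)]_{\tau-s}\le Cr(s)\sum_ik(\tau_i-s)\big[|\nabla w_{n-1}(s)|\big]_{\tau^{\{i\}}-s}+Cr(s)^2\sum_{|J|=2}k\big(\max_J\tau-s\big)[w_{n-2}(s)]_{\tau^J-s}.$$
We claim that, for $\sigma\in[t_-,t]$,
$$\int_\sigma^tk(\tau_i-s)\,r(s)\,k(s-\sigma)\,ds\le C\Gamma(\tau_i).\tag{10}$$
For $r=\epsilon$ the integral is at most $\pi\epsilon$. For $r=k$, (2) bounds it by
$$k(\tau_i)\int_\sigma^t[k(t-s)+k(s)]\,k(s-\sigma)\,ds\le k(\tau_i)\,[\pi+\log(1+t-\sigma)].$$
Since $t-\sigma\le\tau_i\wedge N^2$, (10) follows.

In the gradient term, write $w_{n-1}(s)$ by Duhamel's formula from time $t_-$. Then (5), Fubini and (10) bound its integral by $C\Gamma(\tau_i)G(\tau^{\{i\}};t)$. In the other term use (9), the bound $r(s)\le Ck(s-t_-)$, and (10) with $\sigma=t_-$.

(b) We first show that $[w_n(t)]_{\tau-t}\le CU(\tau;t)$. For $t\le N^2$ this follows from (a) and Lemma 7. For $t>N^2$, write
$$w_n(t)=Q_{0,t}w_n(0)+\int_0^{t_-}Q_{s,t}f_n(s)\,ds+\int_{t_-}^tQ_{s,t}f_n(s)\,ds.$$
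Lemma 7 handles the last term. By Lemma 8, the other two have supremum norm at most
$$C[w_n(0)]_{\boldsymbol\infty}+C\int_0^{t_-}e^{-c\epsilon^2(t-s)}[f_n(s)]_{\boldsymbol\infty}\,ds\le CU(\boldsymbol\infty;t)\le CU(\tau;t).$$
Here we applied (a) on successive intervals of length $N^2$. Finally, (7) and regularity bound the $\mathcal M$ term in $G$ by $CU$. ∎

## 5. Three admissible weights

Call a weight $W$ *admissible* if it is regular, satisfies $\mathcal TW\le CW$, and is bounded below in each degree by a constant times a power of $\epsilon$.

The first two weights have the form $\sum_\pi\prod_{B\in\pi}g(B)$. Here $\pi$ runs over the partitions of $\{1,\dots,n\}$ into blocks of size at most $K$, and the value in degree zero is $1$. The block factors are
$$W^{\rm Lip}:\quad g(B)=\begin{cases}\epsilon L,&|B|=1,\\ \epsilon\int_{t-N^2}^t\prod_{i\in B}k(\tau_i-\sigma)\,d\sigma,&|B|\ge2,\end{cases}$$
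$$W^{\rm gen}:\quad g(B)=\begin{cases}\gamma(\max_B\tau),&|B|\le2,\\ \epsilon,&|B|\ge3.\end{cases}$$
The third weight, for fixed $m$, is
$$W^{(m)}(\tau;t)=\sum_{S\subset\{1,\dots,n\},\ |S|\le m}\ \prod_{i\in S}k(\tau_i)\ \theta_{m-|S|}\,\theta_{n-|S|}.$$

**Lemma 10.** The weights $W^{\rm Lip}$ and $W^{(m)}$ are admissible with $\Gamma\equiv\epsilon$. The weight $W^{\rm gen}$ is admissible with $\Gamma=\gamma$.

*Proof.* Monotonicity and the lower bounds are clear. Note that $\gamma$ is nonincreasing and $c\epsilon L\le\gamma\le1$.

*The partition weights.* Deleting a smallest entry of the list decreases no block factor by more than a constant, if an emptied block counts as $1$. Hence
$$W(\tau,s;s)\le CW(\tau;s).\tag{11}$$
Also $g(J)W(\tau^J;t)\le W(\tau;t)$. This handles the first sum in $\mathcal T$, because $\Gamma(\max_J\tau)\le Cg(J)$. Together with (11) and (3), it also handles $\mathcal I^1_{J,q}$ for $|J|\ge2$.

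By (11), it remains to prove $\mathcal I^\delta_{\{i\},1}W\le C\sqrt\delta\,W$. Fix a partition and let $B$ be the block of $i$, in which $\tau_i$ is replaced by $s$. The other blocks are bounded by monotonicity in time. If the factor of $B$ is unchanged, use (3). Two cases remain.

For $W^{\rm Lip}$ with $|B|\ge2$, exchange the integrals in $s$ and $\sigma$. By (2) and (3),
$$\epsilon\int_{t-\delta N^2}^t1_{s>\sigma}\,k(\tau_i-s)k(s-\sigma)\,ds\le C\sqrt\delta\,k(\tau_i-\sigma).$$
The remaining integral runs over $\sigma\in[t-2N^2,t]$ and gives at most $2g(B)$.

For $W^{\rm gen}$ with $g(B)=\gamma(\tau_i)$, the modified factor is at most $\gamma(s)\le k(s)\log(e/k(\tau_i))$. The last display with $\sigma=0$ gives $C\sqrt\delta\,\gamma(\tau_i)$.

*The weight $W^{(m)}$.* The first sum in $\mathcal T$ is handled by $\epsilon\le\theta_{|J|}$ and supermultiplicativity of $\theta$.

Consider a term of $\mathcal I^\delta_{J,q}W^{(m)}$ with $|J|=p$. Suppose its set $S$ consists of a set $S_0$ of old indices and $l\le q$ new ones. Its $\theta$ factors are at most $\theta_{m-|S_0|-l}\,\theta_{n-|S_0|-p}$.

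If $(p,l)=(1,0)$, then $q\ge1$, so the second factor is even at most $\theta_{n-|S_0|}$. In this case (3) gives the bound with the factor $\sqrt\delta$.

Otherwise choose $S'\subset J$ with $|S'|=p\wedge l$. By (2),
$$k(s)^l\prod_{i\in J}k(\tau_i-s)\le\prod_{i\in S'}k(\tau_i)\ [k(t-s)+k(s)]^{p\vee l}.$$
By (3), $\epsilon$ times the integral of the last factor is at most $C\theta_{|p-l|}$. When $p=l=1$ it is at most $C\sqrt\delta$. Finally,
$$\theta_{|p-l|}\,\theta_{m-|S_0|-l}\,\theta_{n-|S_0|-p}\le\theta_{m-|S_0\cup S'|}\,\theta_{n-|S_0\cup S'|}.$$
So the term is bounded by a constant times the term of $W^{(m)}$ indexed by $S_0\cup S'$, with the factor $\sqrt\delta$ when $p=q=1$. ∎

## 6. Closing the hierarchy

We first record a moment bound.

**Lemma 11.** Let $k(a)\le\omega^2\le1$, and suppose that $[v_n(t)]_{(a,\dots,a)}\le C_n\omega^n$ for all $n$. If $|F(y)|\le C\phi_a(x-y)$ for some $x$, then
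$$\Big\|\sum_yF(y)u_t(y)\Big\|_{L^p}\le C_p\,\omega\qquad(p<\infty).$$

*Proof.* Expand an even power $p$ and group equal sites. For $d\ge2$ write $u(y)^d=c_0+c_1u(y)$ with bounded coefficients. A site of multiplicity $d\ge2$ contributes one kernel $\phi_a$ and a factor $k(a)^{d-1}\le\omega^d$. If there are $b$ simple sites, the remaining sum is at most $C\max_{b\le n\le p}[v_n(t)]_{(a,\dots,a)}\le C\omega^b$. ∎

**Proposition 12.** Let $W$ be admissible, and suppose that $[w_n(0)]_\tau\le CW(\tau;0)$ for every $n\ge0$. Then $G\le CW$ in every degree and at all times.

*Proof.* Put $\kappa=1/(8K)$ and $t_1=N^{2-\kappa}$. In the inductions below, each conclusion uses only finitely many degrees and steps. Degree zero holds by hypothesis.

**Step 1: times $t\le t_1$.** Let $\kappa'=\kappa/(2K+2)$, and let $R_a=\epsilon^{a-\kappa'n}$ in degree $n$. This weight is regular. Since $|w|\le1$, we have $G\le CN^2\le CR_{-2}$.

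The first sum in $\mathcal T$ lowers the degree and has coefficients at most $1$. The second raises the degree by at most $K$, and its integrals cost at most $C\epsilon^{\kappa/2}$ by (3). Hence $\mathcal TR_a\le CR_{a+\kappa'}$ for $t\le t_1$.

By Lemma 9(b), the bound $G\le C(W+R_a)$ therefore implies $G\le C(W+R_{a+\kappa'})$. After finitely many steps the remainder is below $W$ in any given degree. So $G\le CW$ for $t\le t_1$.

**Step 2: a rough bound for later times.** We claim that
$$\|w_n(t)\|_\infty\le C\epsilon^{\kappa n}\qquad(t\ge t_1).\tag{12}$$

Apply Step 1 to $v$ with $W^{\rm gen}$. This is allowed for every product initial law, since $v_n(0)=0$ for $n\ge1$. Put $\omega=\epsilon^{1/(3K)}$. As $\gamma(N)\le C\epsilon^{1/3}$, we obtain
$$\|v_n(t_1)\|_\infty\le C\omega^n,\qquad [v_n(s)]_{(N,\dots,N)}\le C\omega^n\quad(s\le t_1).\tag{13}$$
Use Lemma 11 with $F=P_N(x,\cdot)$, and sum the $p$-th moments over $x$. For $s\le t_1$ and $p\ge12K$,
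$$\big\|\,\|P_N(\eta_s-\rho_s)\|_\infty\big\|_{L^p}\le C_pN^{1/p}\omega\le C_p\,\epsilon^{2\kappa}.\tag{14}$$

Next, for $\xi,\xi'\in[0,1]^\Lambda$ let $M=\sup_{N\le s\le t_1}\|\mathcal S_s\xi-\mathcal S_s\xi'\|_\infty$. Duhamel's formula and (3) give
$$M\le\|P_N(\xi-\xi')\|_\infty+C\epsilon^{1/2}+C\epsilon^{\kappa/2}M.$$
Absorb the last term and use (8). For $i\ge1$ this yields
$$\|\mathcal S_{it_1}\xi-\mathcal S_{it_1}\xi'\|_\infty\le Ce^{-c\epsilon^\kappa i}\big(\|P_N(\xi-\xi')\|_\infty+\epsilon^{1/2}\big).\tag{15}$$

Let $T=t_0+t$ and $s_i=T-it_1$ for $1\le i\le i_*$, where $s_{i_*}\in[0,t_1)$. Put $\xi_i=\mathcal S_{t_1}\eta_{s_{i+1}}$ for $i<i_*$, and $\xi_{i_*}=\rho_{s_{i_*}}$. Then
$$\Xi:=\mathcal S_{t_1}\eta_{s_1}-\rho_T=\sum_{i=1}^{i_*}\big(\mathcal S_{it_1}\eta_{s_i}-\mathcal S_{it_1}\xi_i\big).$$
By the Markov property, (14) applies to each $\eta_{s_i}-\xi_i$. So (15) gives
$$\big\|\,\|\Xi\|_\infty\big\|_{L^p}\le C_p\,\epsilon^{-\kappa}\epsilon^{2\kappa}=C_p\,\epsilon^\kappa.$$

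Write $\eta_T-\rho_T=(\eta_T-\mathcal S_{t_1}\eta_{s_1})+\Xi$, expand $u_T(X)$, and condition on the past at time $s_1\ge t_0$. By (13),
$$|w(X,t)|\le C\sum_{l=0}^n\omega^l\,E\|\Xi\|_\infty^{n-l}.$$
This proves (12).

**Step 3: all times.** Now let $R_a=\epsilon^{a+\kappa n}1_{t>t_1}$, again a regular weight. Step 1 controls the part of $G$ coming from times up to $t_1$, and (12) controls the rest. Thus $G\le C(W+R_{-3})$.

For $t>t_1$ there are three kinds of terms in $\mathcal T$.

- Terms of the first sum cost at most $C\epsilon^{1/2}$ and lower the degree by at most $2$.
- Integrals with $|J|\ge2$ cost at most $C\epsilon L$ and lower the degree by at most $K$.
- Integrals with $|J|=1$ cost at most $C$ and raise the degree.

Hence $\mathcal TR_a\le CR_{a+\kappa}$. Iterating Lemma 9(b) as in Step 1 finishes the proof. ∎

### Proof of Theorem 1

Take $t_0=0$ and $H=1$. Proposition 12 and (9) give
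$$[v_n(t)]_{\tau-t}\le CG(\tau;t)\le CW(\tau;t).\tag{16}$$
Here $W=W^{\rm Lip}$ for Lipschitz data, and $W=W^{\rm gen}$ in general.

For $W^{\rm Lip}$ we always have $g(B)\le C\theta_{|B|}$. At $\tau=\boldsymbol\infty$ we have $g(B)\le C\epsilon^{|B|/2}$. This proves (a).

For (b), take all $\tau_i=t$ in $W^{\rm gen}$. Every block factor is at most $C\gamma(t)$, and there are at least $\nu(n)$ blocks. For $t\ge\delta N^2$ we have $\gamma(t)\le C_\delta\epsilon L$.

For (c), (8) shows that $\mathcal S_t$ has a unique fixed point, which attracts every solution. The particle system is a finite irreducible chain. Let $t\to\infty$ in (a). ∎

### Proof of Theorem 3

Take $t_0=s$ and $H=u_s(Y)$. By Proposition 12 and (9), it suffices to show that $[w_n(0)]_\tau\le CW^{(m)}(\tau;0)$ for all $n\ge0$.

Split the sum defining the norm according to the set $S$ of coordinates lying in $Y$. At these sites use $u^2=\rho(1-\rho)+(1-2\rho)u$. The weight $W^{\rm Lip}$ depends only on $\tau-t$. So (16) and (11) give
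$$[w_n(0)]_\tau\le C\sum_{|S|\le m}\ \prod_{i\in S}k(\tau_i)\ W^{\rm Lip}(\tau^S,0^{m-|S|};0).$$

Consider a block with $p$ entries from $\tau^S$ and $l$ appended zeros. Choose a set $S'$ of $p\wedge l$ of the former. If $p+l\ge2$, then by (3)
$$g(B)\le\prod_{i\in S'}k(\tau_i)\ \epsilon\int_0^{N^2}k(\sigma)^{p\vee l}d\sigma\le C\prod_{i\in S'}k(\tau_i)\ \theta_{p-|S'|}\,\theta_{l-|S'|}.$$
The final bound also holds for singletons. Multiply over the blocks and use supermultiplicativity. This gives a term of $W^{(m)}$, as required.

The stationary case follows by letting $s\to\infty$ with $t-s$ fixed. ∎

## 7. Proof of Theorem 2

Let $\rho_0\equiv\alpha$ and $t\le\delta N^2$, with $\delta\le1$. Put $\chi=\sqrt\delta+1/L$. Until we treat $n=1$, constants do not depend on $\alpha$ or $\delta$.

Duhamel's formula gives $|\rho_t-\alpha|\le C\sqrt\delta$. So the coefficients $b_\pm$ differ by $O(\sqrt\delta)$ from their values $b^\alpha_\pm$ at $\rho\equiv\alpha$.

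### The leading terms

Write $v_n(t)=\int_0^tP_{t-s}(\mathcal Av+\epsilon\mathcal Bv)(s)\,ds$. By Lemma 9(a) and (16), $\mathcal Av$ contributes at most $C\epsilon(\theta_{n-1}+\theta_{n-2})\le C\theta_n/L$. It is absent for $n=1$.

Consider a boundary term with $|Z|=p$ that involves $v_{n'}$. If $p=1$, then $n'\ge n$ and it contributes $O(\sqrt\delta\,\theta_n)$. If $p\ge2$, it contributes $O(\theta_p\theta_{n'})=O(\theta_n)$.

Call a term with $p\ge2$ *leading* if $\nu(n')=\nu(n)-1$. Every other term with $p\ge2$ has $\nu(n')\ge\nu(n)$ and contributes $O(\theta_n/L)$. Let $X_s$ be the stirring process started from $X$. Then
$$v(X,t)=\epsilon\int_0^tE\sum_{\rm leading}b_\pm^\alpha(X_s\cap I_\pm,Z')\,v\big((X_s\setminus I_\pm)\cup Z',t-s\big)\,ds+O(\chi\theta_n).\tag{17}$$

### Signs at low density

Let $Z_{<x}$ and $Z_{>x}$ be the parts of $Z$ on either side of $x$. At $\rho\equiv\alpha$,
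$$D_+\eta(x)\,u(Z\setminus x)=(1-\alpha)^{|Z_{>x}|}(1-\alpha-u(x))\,u(Z_{<x})\prod_{y>x}(\alpha+u(y)),$$
$$D_-\eta(x)\,u(Z\setminus x)=(-\alpha)^{|Z_{<x}|}(\alpha+u(x))\,u(Z_{>x})\prod_{y<x}(1-\alpha-u(y)).\tag{18}$$

Count total degree in the variables $(\alpha,u)$. At $I_-$, every monomial of (6) has degree at least $|Z|$. At $I_+$, every monomial has degree at least $|Z|-1$, and the part of that degree is
$$\frac j2\sum_{x<N:\ [x,N]\subset Z}u(Z_{<x})\prod_{y>x}(\alpha+u(y)).$$
The term $x=N$ is missing because the subtraction of $D_+\rho(N)$ cancels it. All coefficients in this sum are nonnegative. So for $d=|Z|-|Z'|\ge1$,
$$b^\alpha_\pm(Z,Z')=\beta_\pm(Z,Z')\,\alpha^{d-1}+O(\alpha^d),\qquad \beta_+\ge0,\quad\beta_-=0.$$
With $Z_p=\{N-p+1,\dots,N\}$, we have $\beta_+(Z_p,\emptyset)=j/2$ for $2\le p\le K$. Also $\beta_+(Z_2,\{N\})=j/2$.

Define $\psi(\emptyset,t)=1$. Define $\psi(X,t)$ by (17), with $\psi$ in place of $v$, with $\beta_\pm$ in place of $b^\alpha_\pm$, and without the error. This is a recursion, because leading terms lower the degree. In a leading term,
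$$(d-1)+n'-\nu(n')=n-\nu(n).$$
Induction on $n$ therefore gives $0\le\psi_n\le C\theta_n$ and
$$v_n=\alpha^{n-\nu(n)}\big(\psi_n+O(\alpha\theta_n)\big)+O(\chi\theta_n).\tag{19}$$

### Degrees $n\ge2$

Choose a decomposition $n=d_1+\dots+d_\nu$ attaining $\theta_n$, where $\nu=\nu(n)$. If one part equals $1$, all the others equal $K$. When $K\ge3$ we then replace $(1,K)$ by $(2,K-1)$, which is at least as good. So we may assume that the parts $\ge3$ come first and that the last part is not $1$.

At the $i$-th step of the recursion keep only the term $(Z,Z')=(Z_{d_i},\emptyset)$. If $d_i=1$, keep instead $(Z_2,\{N\})$. These terms are leading, and discarding the others decreases $\psi$.

Let $\mathcal X(D)$ be the family of subsets of $[N-D,N]$. Start from any $n$-set in $\mathcal X(n+K)$.

*Steps with $d_i\ge3$.* For $s\in[1,2]$, the event that $X_s\cap I_+=Z_{d_i}$ and $X_s\in\mathcal X(n+K)$ has probability at least $c$. Indeed, it can be reached by boundedly many jumps. Each such step gives a factor $c\epsilon$.

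*Steps with $d_i\le2$.* Let $D$ be large with $D^4\le N$. Let $X\in\mathcal X(D)$ with $|X|\ge2$. We claim that, for $s\in[D^3,D^4]$,
$$P\big(X_s\cap I_+=Z_2,\ X_s\in\mathcal X(D^4)\big)\ge c/s.$$
By the diagonal and gradient bounds of Lemma 5, two given particles occupy $Z_2$ with probability at least $c/s-CDs^{-3/2}$. Three particles lie in $I_+$ with probability $O(s^{-3/2})$. By the fourth moment bound, $X_s\notin\mathcal X(D^4)$ has probability $O(s^{-2})$. The claim follows.

Integrating in $s$ gives a factor $c\epsilon\log D$. Use $D=N^{4^{-\nu}}$ at the first such step, and replace $D$ by $D^4$ after each one. Each step then gives a factor $c\epsilon L$.

The total time used is $O(N)$, which is less than $\delta N^2$ for large $N$. Hence $\|\psi_n(\delta N^2)\|_\infty\ge c\theta_n$. In (19), choose first $\alpha$ small and then $\delta_0$ small. This proves the theorem for $n\ge2$.

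### Degree one

Fix $\alpha\in(0,1)$; constants may now depend on $\alpha$. There are no leading terms in degree one, so $v_1=O(\chi\epsilon L)$.

By (18), $b^\alpha_\pm(Z,\emptyset)\ge c$ whenever $|Z|=2$. So (17) and the diagonal bound of Lemma 5 give $v(Z,s)\ge(c-C\chi)\epsilon L$ for every pair $Z\subset I_+$ and $N\le s\le\delta N^2$. In degrees at least $3$ we have $v=O(\epsilon)$.

For small $\delta$, large $N$ and $N\le s\le\delta N^2$, it follows that
$$\sum_{x\in I_+}\mathcal Bv(\{x\},s)=-\frac j2\sum_{\emptyset\ne Z\subset I_+}v(Z,s)\prod_{y\in I_+\setminus Z}\rho_s(y)\le-c\epsilon L.$$

Take $t=\delta N^2$ in
$$v(\{N\},t)=\epsilon\int_0^t\sum_xP_{t-s}(N,x)\,\mathcal Bv(\{x\},s)\,ds.$$
Here $\mathcal Bv=O(\epsilon L)$. By Lemma 5, replacing $P_{t-s}(N,x)$ by $P_{t-s}(N,N)$ for $x\in I_+$ costs $O(\epsilon^2L^2)$. The times $s\le N$ contribute $o(\epsilon L)$. By (4),
$$v(\{N\},\delta N^2)\le\big(-c\sqrt\delta+C\delta^{3/2}+o(1)\big)\epsilon L.$$
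This proves the theorem for $n=1$. ∎

## 8. Proof of Theorem 4

**The stationary profile.** By Lemma 6, $\nabla\rho^*=O(\epsilon)$. By uniqueness, $\rho^*(x)=1-\rho^*(-x)$. The profile is affine between the windows. Summing (1) over $I_+$ shows that its slope is $\epsilon j(1-\prod_{I_+}\rho^*)$. Hence
$$\rho^*(x)=\bar\rho(\epsilon x)+O(\epsilon),$$
and we may centre the field at $\rho^*$. Theorem 1(c) and Lemma 11, with $a=\infty$ and $\omega=\sqrt\epsilon$, give
$$\|\mathcal Y_t^N(F)\|_{L^p}\le C_p\|F\|_\infty.\tag{20}$$
The span of the $e_i$ is dense in $H^1[-1,1]$, and so in $C[-1,1]$. It therefore suffices to treat the $e_i$.

**Corrected test functions.** Let $\mathcal D$ be the transpose of $\frac12\Delta+\epsilon\mathcal M$ in degree one. The function $(\mathcal D+\epsilon^2\lambda_i)e_i(\epsilon\,\cdot)$ is $O(\epsilon^4)$ outside the windows and $O(\epsilon)$ inside them. Its sum over $I_\pm$ is
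$$\tfrac\epsilon2\big(\mp e_i'(\pm1)-a_1e_i(\pm1)\big)+O(\epsilon^2)=O(\epsilon^2).$$
On each window, cancel its mean-zero part by solving a discrete Neumann problem. Normalize the solution to vanish at the innermost site of the window, and extend it by zero. This gives functions $F_i=e_i(\epsilon\,\cdot)+O(\epsilon)1_{I_+\cup I_-}$ with
$$\|(\mathcal D+\epsilon^2\lambda_i)F_i\|_1\le C\epsilon^2.$$

**The limit.** Put $Y^i_t=\sqrt\epsilon\sum_xF_i(x)u_{N^2t}(x)$. It differs from $\mathcal Y^N_t(e_i)$ by $O(\sqrt\epsilon)$. Dynkin's formula gives
$$dY^i_t=-\lambda_iY^i_t\,dt+dM^i_t+\Big(O(\sqrt\epsilon)+\epsilon^{-1/2}\sum_{Z\subset I_\pm,\ |Z|\ge2}c_Z\,u_{N^2t}(Z)\Big)dt.\tag{21}$$
Here $M^i$ is a martingale and the $c_Z$ are bounded constants.

Let $h$ be a bounded deterministic function with compact support. By Theorem 3, uniformly over sets $Z$ of a given size,
$$E\Big(\int h(t)\,u_{N^2t}(Z)\,dt\Big)^2\le\begin{cases}C_h\,\epsilon,&|Z|=1,\\ C_h\,\epsilon^2L^2,&|Z|\ge2.\end{cases}\tag{22}$$
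So the last term of (21), integrated against $h$, tends to zero in $L^2$.

The predictable bracket of $M^i$ and $M^l$ has density
$$\frac N2\sum_x\nabla F_i(x)\nabla F_l(x)\,(\eta(x+1)-\eta(x))^2+\frac j2\sum_\pm\sum_{x\in I_\pm}F_i(x)F_l(x)\,D_\pm\eta(x).$$
Expand it in the variables $u(Z)$ and use (22). The bracket over an interval of length $t$ converges in $L^2$ to $tq_{il}$. The jumps are $O(\sqrt\epsilon)$. By the martingale central limit theorem [9, Theorem 7.1.4], any finitely many $M^i$ converge jointly to Brownian motions $B^i$ with covariance matrix $(q_{il})$.

Solve (21) by variation of constants from time $-T$, using the two-sided stationary process. By (20), the initial term is $O(e^{-\lambda_i(t+T)})$ in $L^2$, uniformly in $N$. Let $N\to\infty$ and then $T\to\infty$. The variables $Y^i_t$ converge jointly to
$$\int_{-\infty}^te^{-\lambda_i(t-s)}\,dB^i_s,$$
which have the stated covariance. ∎
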